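\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Zp}{\bZ_{(p)}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\otheta}{\overline{\theta}}
\newcommand{\BSO}{B\mathrm{SO}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Harer stability for closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

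\begin{document}

\begin{abstract}
We study whether the homology of the moduli space of a closed simply connected $2n$-manifold stabilises under connected sum with $S^n\times S^n$. We prove that it does so integrally if the Pontryagin numbers are coprime, and that it fails to do so at every odd prime for $\#^g S^n\times S^n$ with $n\geq 4$. For every such manifold of dimension at least six and every odd prime $p$, we give an exact formula for the dependence of the $p$-local homology on the Euler characteristic in degrees below $2p$. The main tools are two operations on the chains of stable moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Harer's stability theorem \cite{Harer} says that the integral homology of the moduli space of closed surfaces of genus $g$ does not depend on $g$ once $g$ is large compared with the degree. Galatius and Randal-Williams \cite{GRW1} proved the corresponding statement for simply connected manifolds of dimension $2n\geq 6$ with non-empty boundary, the genus now counting summands $S^n\times S^n$. For closed manifolds they showed in \cite{GRWops} that the $p$-local cohomology in the stable range depends on the genus only through the $p$-adic valuation of the Euler characteristic, and they found hypersurfaces in $\mathbb{CP}^4$ for which the third cohomology does vary. Their theorem does not say when this dependence is real, and it leaves open whether Harer's theorem holds for the closed manifolds $\#^gS^n\times S^n$. We show that Harer's theorem holds integrally for a large class of closed manifolds and fails for $\#^gS^n\times S^n$, and we determine the form of the dependence in general, in a range of degrees which grows with $p$.

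\subsection{Stability and instability}

Throughout, $W$ is a closed, oriented, simply connected smooth manifold of dimension $2n\geq 6$. We write $W_g=W\# g(S^n\times S^n)$, so that $\chi(W_g)=\chi(W)+(-1)^n2g$, and $\cM(W_g)=B\Diff^+(W_g)$. Our first result has no hypothesis on the Euler characteristic.

\begin{theorem}\label{thm:stable}
Let $R$ be a commutative ring, and suppose that some characteristic class in $H^{2n}(\BSO(2n+1);R)$ evaluates to a unit on $W$. Then for every $R$-module $A$ there are isomorphisms
$$H^i(\cM(W_g);A)\cong H^i(\cM(W_{g+1});A)\qquad\text{for } g\geq 2i+3,$$
and similarly in homology. In particular, if the Pontryagin numbers of $W$ have greatest common divisor $1$, then Harer stability holds with integral coefficients.
\end{theorem}

For example $\mathbb{CP}^4\#\mathbb{HP}^2$ has $p_1^2=29$ and $p_2=17$, so it satisfies Harer stability integrally. For $\mathbb{CP}^4$ it suffices to invert $5$. If $W$ has any non-zero Pontryagin number, then inverting one integer gives stability in all degrees, whereas to compare all large genera using \cite{GRWops} one has to invert every odd prime. If $W$ has a non-zero Stiefel--Whitney number, then stability holds with $\bF_2$-coefficients.

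The most basic example lies at the opposite extreme. For an odd prime $p$ put
$$t=t(n,p)=\max\bigl(2p+2,\ 4\lfloor n/4\rfloor+4\bigr).$$

\begin{theorem}\label{thm:spheres}
Let $W_g=\#^gS^n\times S^n$ with $n\geq 4$, and let $p$ be an odd prime.
\begin{enumerate}[(i)]
\item If $g,g'\geq 2t+3$, and $p$ divides $\chi(W_g)$ but not $\chi(W_{g'})$, then
$$\dim H_t(\cM(W_g);\bF_p)>\dim H_t(\cM(W_{g'});\bF_p).$$
\item For every $r\geq 0$ there is an $m$ with the following property. If $g,g'\geq 2m+3$ and $r=v_p(\chi(W_g))<v_p(\chi(W_{g'}))$, then no zig-zag of maps between $\cM(W_g)$ and $\cM(W_{g'})$ induces isomorphisms on $H_i(-;\bF_p)$ for all $i\leq m$.
\end{enumerate}
\end{theorem}

For instance, $H_8(B\Diff^+(\#^gS^4\times S^4);\bF_3)$ jumps in dimension whenever $g\geq 19$ and $g\equiv 2 \bmod 3$. Part (ii) is the converse of \cite[Theorem 1.1]{GRWops} for these manifolds: at an odd prime the stable moduli space depends on the $p$-adic valuation of the Euler characteristic, and determines it.

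For highly connected manifolds and large primes the hypothesis of Theorem~\ref{thm:stable} is also necessary, and instability is widespread among manifolds which bound.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Let $n\geq 4$, let $W$ be $(n-1)$-connected with tangent bundle trivial over the $n$-skeleton, and let $p\geq n+4$ be a prime. Then Harer stability holds in all degrees with $\Zp$-coefficients if and only if some Pontryagin number of $W$ is prime to $p$. If none is, then $\dim H_{2p+2}(\cM(W_g);\bF_p)$ is not eventually constant.
\item Let $W$ be $4$-connected and the boundary of a handlebody with handles of index at most $n$, for example a connected sum of products of two spheres of dimensions at least $5$. Then $\dim H_{2p+2}(\cM(W_g);\bF_p)$ is not eventually constant, for every odd prime $p$ with $2p+2>n$.
\end{enumerate}
\end{theorem}

\subsection{Operations on chains}\label{sec:setup}

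To state the general formula we recall the model for $\cM(W_g)$ in the stable range. Let $W\to\oB\xrightarrow{\otheta}\BSO(2n+1)$ be the $n$th Moore--Postnikov factorisation of the map classifying $\varepsilon^1\oplus TW$, and let $\theta\colon B\to\BSO(2n)$ be the pullback of $\otheta$. Let $MT\theta$ and $MT\otheta$ be the Thom spectra of the inverses of the canonical bundles, and put $N=\Sigma MT\otheta$. The monoid $\hAut(\otheta)$ of self-equivalences of $\oB$ over $\BSO(2n+1)$ acts on all of these. We use the following results from \cite[Sections 1.2, 2 and 3]{GRWops}. The last of them rests on \cite{GRW1} and \cite[Corollary 1.9]{GRW2}.
\begin{enumerate}[(a)]
\item There is an equivariant cofibre sequence $\Sigma^\infty\oB_+\xrightarrow{\tau}MT\theta\to N$, and an equivariant map $e\colon MT\theta\to\Sigma^\infty\oB_+$ such that $e\tau$ induces multiplication by $2$ on homology. The map $e\colon\pi_0MT\theta\to\bZ$ is the Euler characteristic.
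\item The resulting homomorphism $\pi_0MT\theta\to\bZ\times\pi_0N$ is injective. The manifold $W_g$ represents $(\chi(W_g),x)$, where the bordism class $x=[W]\in\pi_0N$ does not depend on $g$.
\item Let $G\subset\hAut(\otheta)$ be the stabiliser of $x$, and for $\chi\equiv\chi(W)\bmod 2$ let $X_\chi=(\Omega^\infty_{(\chi,x)}MT\theta)\hq G$. There is a map $\cM(W_g)\to X_{\chi(W_g)}$ which is an isomorphism on homology and cohomology in degrees $i$ with $g\geq 2i+3$.
\end{enumerate}
Subscripts on $\Omega^\infty$ and on $Q=\Omega^\infty\Sigma^\infty$ denote path components. We now define two spaces which do not involve $g$:
$$Z=(\Omega^\infty_xN)\hq G,\qquad Y=(\Omega^\infty_xN\times\oB)\hq G.$$
Each $X_\chi$ maps to $Z$, and $Y\to Z$ is a fibration with fibre $\oB$. One may think of $Z$ as the moduli space of $W$ up to bordism, and of $Y$ as the tangential $n$-type of the universal family over it. Let $j\colon C_*(Z;\Zp)\to C_*(Z,Y;\Zp)$ be the natural map to the relative chains, and let $D(\chi)$ be the homotopy fibre of $\chi\cdot j$. Thus $D(1)\simeq C_*(Y;\Zp)$.

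\begin{theorem}\label{thm:formula}
Let $p$ be an odd prime, and let $W$ be $(c-1)$-connected with $2\leq c\leq n+1$. There is a chain complex $S$ of $\Zp$-modules, independent of $g$, such that for every $\Zp$-module $A$
$$H_i(\cM(W_g);A)\cong H_i\Bigl(C_*(Q_0S^0;A)\otimes\bigl(D(\chi(W_g))\oplus S\bigr)\Bigr)$$
whenever $i<cp$ and $g\geq 2i+3$.
\end{theorem}

Tensor products are always derived. One may always take $c=2$, and in any fixed degree the theorem applies to all but finitely many primes. With finite coefficients it gives a criterion for stability. Put
$$\delta_i=\dim\ker\bigl(H^i(Z;\bF_p)\to H^i(Y;\bF_p)\bigr),\qquad q_i=\dim H_i(Q_0S^0;\bF_p).$$

\begin{corollary}\label{cor:betti}
In the situation of Theorem \ref{thm:formula}, let $i<cp$ and $g,g'\geq 2i+3$. The dimension of $H_i(\cM(W_g);\bF_p)$ depends only on whether $p$ divides $\chi(W_g)$. If $p$ divides $\chi(W_g)$ but not $\chi(W_{g'})$, then
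$$\dim H_i(\cM(W_g);\bF_p)-\dim H_i(\cM(W_{g'});\bF_p)=\sum_{a=0}^{i}q_{i-a}(\delta_a+\delta_{a+1}).$$
Hence, for $m<cp$, Harer stability holds with $\bF_p$-coefficients in all degrees $\leq m$ if and only if $H^*(Z;\bF_p)\to H^*(Y;\bF_p)$ is injective in degrees $\leq m+1$.
\end{corollary}

The operations of \cite{GRWops} are maps of spaces which multiply the Euler characteristic by an integer. Ours are defined on chains. The first adds $2$ to the Euler characteristic, by inserting a sphere at a zero-cycle Poincar\'e dual to a characteristic class. It proves Theorem~\ref{thm:stable}. The second splits off the part of the homology which is non-linear in $\oB$. It is defined for any fibration, and we now describe it.

Fix a commutative ring $R$. By a \emph{local system} on a space $Z$ we mean a functor from $Z$ to the derived $\infty$-category of $R$. For a fibration $E\to Z$ we write $C(E/Z)$ for the local system of chains on the fibres. Its colimit is $C_*(E;R)$, and $C(-/Z)$ takes fibre products to tensor products. Given a fibration $Y\to Z$ with connected fibre $F$, put $C=C(Y/Z)$. Let $\varepsilon\colon C\to R$ be the augmentation and $\oC$ its fibre, and put $\Sym^m\oC=(\oC^{\otimes m})_{h\Sigma_m}$. For $k\in\bZ$, let $C_k$ be the pullback of $\varepsilon$ along $k\colon R\to R$, and let $Q_k(Y/Z)\to Z$ be the associated fibration with fibre $Q_k(F_+)$.

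\begin{theorem}\label{thm:split}
Let $p$ be an odd prime and $R=\Zp$. Let $Y\to Z$ be any fibration with $(c-1)$-connected fibres, $c\geq 1$. For every $k\in\bZ$ there is a map of local systems
$$\Phi\colon C(Q_k(Y/Z)/Z)\lra C_*(Q_0S^0;R)\otimes\Bigl(C_k\oplus\bigoplus_{m=2}^{p-1}\Sym^m\oC\Bigr)$$
whose fibre has no homology in degrees below $cp$.
\end{theorem}

Comparing components by fibrewise operations goes back to work on configuration spaces by Bendersky--Miller \cite{BM} and Cantero--Palmer \cite{CP}. For moduli spaces of manifolds it was used in \cite{GRWops}, and by Krannich \cite{Krannich} to study connected sums with exotic spheres. Stabilisation maps which exist only on chains were constructed for configuration spaces of closed manifolds by Kupers--Miller \cite{KM}. The proof of Theorem \ref{thm:spheres}(ii) distinguishes spaces by counting maps into them. This idea is borrowed from Lov\'asz \cite{Lovasz}, and the counting uses the homotopy cardinality of Baez--Dolan \cite{BD}.

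\begin{remark}
Theorems \ref{thm:stable} and \ref{thm:formula} hold, with the same proofs, for the moduli spaces of manifolds with $\Lambda$-structure of \cite{GRWops}, provided that $\Lambda$-structures determine orientations. One replaces $\BSO(2n+1)$ by $\Lambda\hq\mathrm{GL}_{2n+1}(\mathbb{R})$, and so has more characteristic numbers available. We do not obtain a criterion for general $W$ in degrees $cp$ and above. We also do not settle the case of $\#^gS^3\times S^3$, where only the prime $2$ is in question.
\end{remark}

\section{Proof of Theorems \ref{thm:stable} and \ref{thm:formula}}

We begin by describing the fibres of $X_\chi\to Z$.

\begin{lemma}\label{lem:torsor}
\leavevmode
\begin{enumerate}[(i)]
\item There is a map $a\colon X_\chi\times_ZY\to X_{\chi+2}$ over $Z$ such that, for each $y\in Y$ over $z\in Z$, the map $a(-,y)$ is an equivalence between the fibres over $z$.
\item There is a map $X_\chi\to Q_\chi(Y/Z)$ over $Z$ which is an isomorphism on the $\bZ[\frac12]$-homology of the fibres.
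\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the homotopy fibres of $\Omega^\infty MT\theta\to\Omega^\infty N$ over the component $x$ are torsors for $Q(\oB_+)$, acting via $\tau$. The generator of $\pi_0Q(\oB_+)=\bZ$ raises the Euler characteristic by $2$, so each $\chi\equiv\chi(W)\bmod 2$ singles out exactly one path component of such a fibre. These components are the fibres of $X_\chi\to Z$. The action of $Q(\oB_+)$ and the unit $\oB\to Q_1(\oB_+)$ are $G$-equivariant, and together they define $a$. On fibres $a(-,y)$ is a translation, which proves (i).

The map in (ii) is induced by $e$. After choosing a point in a fibre of $X_\chi\to Z$, it is identified on that fibre with $\Omega^\infty(e\tau)\colon Q_0(\oB_+)\to Q_0(\oB_+)$ followed by a translation. By (a), $e\tau$ becomes an equivalence after inverting $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\gamma\in H^{2n}(\BSO(2n+1);R)$ be a class for which $u=\langle\gamma,[W]\rangle$ is a unit. The spectrum $N$ is the Thom spectrum $\oB^{\,1-V}$, where $V$ is the canonical oriented $(2n+1)$-dimensional bundle. The product of $\gamma$ with the Thom class has degree zero, so together with the Thom diagonal it gives a map
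$$\gamma\cap-\colon N\lra\oB_+\wedge\BSO(2n+1)^{1-V}\lra\oB_+\wedge HR.$$
The first map is natural for maps of spaces over $\BSO(2n+1)$, and the second is the identity on the factor $\oB_+$. The composite is therefore $G$-equivariant. It sends $x$ to $u\in H_0(\oB;R)=R$.

Regard $N$ as a local system of spectra on $BG$, and pull it back to $Z$. By the definition of $Z$, the pullback has a tautological section $\bS\to N$, which represents $x$ at each point. Composing it with $\gamma\cap-$ gives a map of local systems
$$s\colon R\lra C(Y/Z)$$
which at each point of $Z$ represents $u$ times the class of a point of $\oB$. Now consider
$$C(X_\chi/Z)\xrightarrow{\ 1\otimes s\ }C(X_\chi/Z)\otimes C(Y/Z)\xrightarrow{\ a_*\ }C(X_{\chi+2}/Z).$$
At each point of $Z$ this map is homotopic to $u\cdot a(-,y)_*$, which is an equivalence by Lemma~\ref{lem:torsor}(i). Hence it is an equivalence of local systems, and on colimits it gives an equivalence $C_*(X_\chi;R)\simeq C_*(X_{\chi+2};R)$. Since $\chi(W_{g+1})=\chi(W_g)\pm2$, the theorem follows from (c).
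\end{proof}

Next we deduce Theorem \ref{thm:formula} from Theorem \ref{thm:split}, which is proved in Section~\ref{sec:split}.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The map $W\to\oB$ is $n$-connected, so $\oB$ is $(c-1)$-connected. By (c) and Lemma \ref{lem:torsor}(ii) we may replace $\cM(W_g)$ by $Q_\chi(Y/Z)$, where $\chi=\chi(W_g)$. Take the colimit over $Z$ of the map $\Phi$ of Theorem \ref{thm:split}. Colimits preserve connectivity, so the result is an isomorphism on homology in degrees below $cp$, with any $\Zp$-module coefficients.

Let $o\colon R\to\oC[1]$ be the map to the cofibre of $\varepsilon$. The colimit of $o$ is $j$. As $C_\chi$ is the fibre of $\chi\cdot o$, its colimit is $D(\chi)$. We may therefore take $S$ to be the colimit of $\bigoplus_{m=2}^{p-1}\Sym^m\oC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
We use $\bF_p$-coefficients. If $p$ divides $\chi$, then $\chi\cdot j$ is null and
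$$H_a(D(\chi))\cong H_a(Z)\oplus H_{a+1}(Z,Y).$$
If not, then $H_a(D(\chi))\cong H_a(Y)$. The homology groups of $\cM(W_g)$ are finitely generated by \cite{BKK}. Hence, by Theorem \ref{thm:formula}, these groups and $H_a(S)$ are finite-dimensional for $a<cp$. The rank of $j_*\colon H_a(Z)\to H_a(Z,Y)$ is $\delta_a$, so the long exact sequence of the pair gives
$$\dim H_a(Y)=\dim H_a(Z)+\dim H_{a+1}(Z,Y)-\delta_a-\delta_{a+1}.$$
The formula now follows from Theorem \ref{thm:formula} and the K\"unneth theorem. For the last statement, note that $q_0=1$ and that, $p$ being odd, both cases occur for infinitely many $g$.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

If $Y\to Z$ had a section, then $C$ would split as $R\oplus\oC$, and the chains on $Q_k(F_+)$ would split into symmetric powers of $\oC$. In general there is no base point $*$ with which to form the reduced classes $y-*$. Differences $y-y'$ still make sense, however, and for $m\geq 2$ we shall use the expression
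$$(y_1-y_2)(y_2-y_1)(y_3-y_1)\cdots(y_m-y_1)$$
as a substitute for $2(y_1-*)\cdots(y_m-*)$. We first construct $\Phi$ without using a base point, and then choose one in a single fibre to check that $\Phi$ is highly connected.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $L=C(Q_k(Y/Z)/Z)$. For any fibration $E\to Z$, the space of maps of local systems $C(E/Z)\to R$ is homotopy equivalent to the set $H^0(E;R)$. So two such maps which agree on $H_0$ of each fibre are homotopic, by an essentially unique homotopy.

The counit $\Sigma^\infty Q(F_+)_+\to\Sigma^\infty F_+$ is natural in $F$, and induces a map $\ell\colon L\to C$. We have $\varepsilon\circ\ell\simeq k\cdot\varepsilon$, so $\ell$ and the augmentation of $L$ define a map
$$\phi_{\leq1}\colon L\lra C_k.$$
Using the diagonal $\Delta\colon L\to L^{\otimes m}$, put $\lambda_m=\ell^{\otimes m}\circ\Delta\colon L\to C^{\otimes m}$.

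The difference of the two projections $C\otimes C\to C$ is annihilated by $\varepsilon$, so it lifts to a map $d\colon C\otimes C\to\oC$. For $m\geq 2$ define $f\colon\{1,\dots,m\}\to\{1,\dots,m\}$ by $f(1)=2$ and $f(i)=1$ for $i\geq2$. The map $(y_i)_i\mapsto(y_i,y_{f(i)})_i$ of fibre powers of $Y$ induces the first map in the composite
$$\rho_m\colon C^{\otimes m}\lra(C\otimes C)^{\otimes m}\xrightarrow{\ d^{\otimes m}\ }\oC^{\otimes m}\xrightarrow{\ q\ }\Sym^m\oC,$$
in which $q$ is the quotient map. Put $\phi_m=\rho_m\circ\lambda_m$.

Finally, collapsing $F$ to a point gives a map $Q_k(Y/Z)\to Q_kS^0\simeq Q_0S^0$, and so a map $L\to C_*(Q_0S^0;R)$ to a constant local system. We define $\Phi$ to be the diagonal $L\to L\otimes L$ followed by the tensor product of this map with $(\phi_{\leq1},\phi_2,\dots,\phi_{p-1})$.

The connectivity of $\Phi$ may be checked at each point of $Z$. So from now on $Z$ is a point, and we choose a base point $*\in F$. This gives a splitting $C=R\oplus\oC$, with projection $\pi\colon C\to\oC$. It also gives a splitting $C_k\simeq R\oplus\oC$, under which $\phi_{\leq1}$ has components $\phi_0=\varepsilon$ and $\phi_1=\pi\ell$, and an equivalence $Q_k(F_+)\simeq Q_kS^0\times QF$. The linearisation $Q_kS^0\to\Omega^\infty HR$ is homotopic to the constant map $k$. Hence $\ell$, and with it each $\phi_m$, factors up to homotopy through the projection to $QF$. Thus $\Phi$ is the tensor product of the identity of $C_*(Q_0S^0;R)$ with
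$$\Phi'=(\phi_0,\dots,\phi_{p-1})\colon C_*(QF;R)\lra\bigoplus_{m=0}^{p-1}\Sym^m\oC.$$

Since $F$ is connected, $QF$ is the free $E_\infty$-space on the pointed space $F$, by the approximation theorem \cite{May}. Its chains are therefore the free $E_\infty$-algebra on $\oC$:
\begin{equation}\label{eq:free}
C_*(QF;R)\simeq\bigoplus_{r\geq0}\Sym^r\oC.
\end{equation}
The composite of $q\colon\oC^{\otimes r}\to\Sym^r\oC$ with the inclusion of the $r$th summand is the restriction to $\oC^{\otimes r}\subset C^{\otimes r}$ of the map induced by
$$\sigma_r\colon F^r\lra Q_k(F_+),\qquad(y_1,\dots,y_r)\longmapsto y_1+\dots+y_r+(k-r)*.$$
For $r<p$ the map $q$ is surjective on homology, because $r!$ is a unit in $R$.

We claim that on the homology of the summand $\Sym^r\oC$ with $r<p$, the map $\phi_m$ is zero if $m<r$ and is multiplication by a unit if $m=r$. We shall use twice that a map of powers of $F$ which does not depend on one of the $r$ coordinates induces the null map on $\oC^{\otimes r}$. This holds because $\varepsilon$ is null on $\oC$.

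The map $\ell\circ(\sigma_r)_*\colon C^{\otimes r}\to C$ is the sum of the $r$ projections and $k-r$ times the constant map at $*$. Put $y_0=*$. Expanding the tensor power shows that $\lambda_m\circ(\sigma_r)_*$ is the sum, over all functions $\psi\colon\{1,\dots,m\}\to\{0,\dots,r\}$, of $(k-r)^{|\psi^{-1}(0)|}$ times the map induced by
$$(y_1,\dots,y_r)\longmapsto(y_{\psi(1)},\dots,y_{\psi(m)}).$$
On $\oC^{\otimes r}$ only those $\psi$ whose image contains $\{1,\dots,r\}$ contribute. If $m<r$ there are none. If $m=r$ they are the permutations, so that $\lambda_r\circ(\sigma_r)_*$ restricts to $\sum_{\sigma\in\Sigma_r}\sigma$ on $\oC^{\otimes r}$. This proves the claim for $m<r$, and for $m=r\leq 1$.

For $m=r\geq2$ we also need the restriction of $\rho_r$ to $\oC^{\otimes r}$. The map $d$ is the difference of the two projections followed by $\pi$. Hence $\rho_r$ is the sum, over all functions $\psi$ with $\psi(i)\in\{i,f(i)\}$ for each $i$, of the map induced by $(y_i)_i\mapsto(y_{\psi(i)})_i$ followed by $q\circ\pi^{\otimes r}$, with sign $(-1)^{|\{i\,:\,\psi(i)\neq i\}|}$. Again only bijections contribute on $\oC^{\otimes r}$. A value $i\geq3$ can only be taken by $\psi(i)$, so the only bijections are the identity and the transposition $(1\,2)$, and both have sign $+1$. Thus $\rho_r$ restricts to $2q$ on $\oC^{\otimes r}$. It follows that $\phi_r$ is multiplication by $2\cdot r!$ on the homology of $\Sym^r\oC$. This is a unit, and the claim is proved.

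By the claim, the restriction of $\Phi'$ to the summands of \eqref{eq:free} with $r<p$ is triangular on homology with invertible diagonal entries, so it is an equivalence. The fibre of $\Phi'$ is therefore equivalent to $\bigoplus_{r\geq p}\Sym^r\oC$. Since $\oC$ has no homology below degree $c$, this complex has none below degree $cp$.
\end{proof}

\section{Proof of Theorems \ref{thm:spheres}(i) and \ref{thm:sharp}}\label{sec:examples}

By Corollary \ref{cor:betti}, to show that stability fails in a degree $i<cp$ it suffices to show that $\delta_{i+1}>0$. We shall find the required classes in the cohomology of $BG$. In this section $p$ is odd and $n\geq4$. We write $\tau_{\leq m}$ and $\tau_{\geq m}$ for Postnikov truncations and covers, and $\tilde\beta$ for the integral lift of the Bockstein $\beta$.

Let $E$ be a spectrum with $G$-action, and let $y\in\pi_0E$ be fixed by $G$. The connecting map of $\tau_{\geq1}E\to\tau_{\geq0}E\to H\pi_0E$ sends $y$ to a twisted cohomology class
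$$\zeta(y)\in(\tau_{\geq1}E)^1(BG),$$
which is additive in $y$. The fibration $(\Omega^\infty_yE)\hq G\to BG$ is the torsor classified by $\zeta(y)$. In particular a map $f\colon T\to BG$ lifts to it if and only if $f^*\zeta(y)=0$.

\begin{lemma}\label{lem:detect}
Suppose that $z\in H^m(BG;\bF_p)$ pulls back to zero on $\oB\hq G$. Suppose also that there is a map $f\colon T\to BG$ with $f^*z\neq0$ and $f^*\zeta(x)=0$, where $\zeta(x)$ is formed using $E=N_{(p)}$. Then $\delta_m>0$.
\end{lemma}

\begin{proof}
The map $Z\to(\Omega^\infty_xN_{(p)})\hq G$ is an isomorphism on $\bF_p$-cohomology, and $f$ lifts to its target. So $z$ is non-zero on $Z$. It vanishes on $Y$, because $Y\to BG$ factors through $\oB\hq G$.
\end{proof}

Put $K=\tau_{\leq n}\BSO=\tau_{\leq n}\BSO(2n+1)$, a simply connected infinite loop space. By Adams \cite[Lecture 4]{Adams}, $\BSO_{(p)}$ is a product of factors indexed by $1\leq i\leq(p-1)/2$. The $i$th factor has homotopy groups $\Zp$ in the degrees $4i+(2p-2)a$ with $a\geq0$, and consecutive groups are linked by the $k$-invariant $\tilde\beta P^1$, up to a unit.

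Let $s=t-(2p-2)$. This is a multiple of $4$ with $4\leq s\leq n<t$, so $\pi_s$ is the top homotopy group of one of the factors of $K_{(p)}$. This gives a map, and the next $k$-invariant of the factor gives a class,
\begin{equation}\label{eq:kinv}
h\colon K(\Zp,s)\lra K_{(p)},\qquad\tilde z\in H^{t+1}(K;\Zp),
\end{equation}
such that $\tilde z$ pulls back to zero on $\BSO$ and $h^*\tilde z=\tilde\beta P^1\iota_s$. The reduction $z$ of $\tilde z$ modulo $p$ is non-zero, since $\beta P^1\iota_s\neq0$. If $2p+2>n$, then $s=4$ and $h^*p_1$ is a unit multiple of $\iota_4$, so $\beta P^1p_1\neq0$ in $H^{2p+3}(K;\bF_p)$.

Suppose now that $W$ is $(n-1)$-connected, with tangent bundle trivial over the $n$-skeleton. Then $\oB$ is the fibre of $\BSO(2n+1)\to K$. This fibration is classified by a map $K\to B\hAut(\otheta)$. On loop spaces the latter is identified with the inclusion of the constant maps $\Omega K\to\map(\oB,\Omega K)$, which is an equivalence because $\oB$ is $n$-connected. So in this case
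\begin{equation}\label{eq:BG}
BG\simeq K,\qquad\oB\hq G\simeq\BSO(2n+1),
\end{equation}
and we may take $c=n+1$.

\begin{proof}[Proof of Theorem \ref{thm:spheres}(i)]
Here $W=S^{2n}$ bounds a disc, so $x=0$ and $\zeta(x)=0$. By \eqref{eq:BG}, Lemma \ref{lem:detect} applies to the class $z$ and the identity map of $K$, and gives $\delta_{t+1}>0$. As $t\leq\max(2p+2,n+4)<(n+1)p$, the result follows from Corollary \ref{cor:betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
If some Pontryagin number is prime to $p$, then Theorem~\ref{thm:stable} applies. Suppose that none is. We shall show that $\delta_{2p+3}>0$. By Corollary \ref{cor:betti} and the universal coefficient theorem, this proves both remaining claims.

We first show that
\begin{equation}\label{eq:piN}
\pi_3N_{(p)}=0\qquad\text{and}\qquad x\in p\cdot\pi_0N_{(p)}.
\end{equation}
As $p>n$, the Pontryagin classes give an equivalence $K_{(p)}\simeq\prod_{4i\leq n}K(\Zp,4i)$, and in degrees below $2p+2$ the ring $H^*(K;\bF_p)$ is polynomial on these classes. By the Eilenberg--Moore spectral sequence, $H^*(\oB;\bF_p)$ is, in degrees at most $2p$, polynomial on the $p_i$ with $n<4i\leq4n$. Thus $H_{2n+3}(\oB;\Zp)=0$, and by our assumption the image of $[W]$ in $H_{2n}(\oB;\Zp)$ is divisible by $p$. The spectrum $N$ has no homotopy below degree $-2n$, so the Hurewicz map $\pi_iN_{(p)}\to H_{i+2n}(\oB;\Zp)$ is an isomorphism for $i+2n<2p-3$. Since $p\geq n+4$ this includes all $i\leq3$, and \eqref{eq:piN} follows.

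Let $M=S^{2p+1}\cup_pe^{2p+2}$. Choose an extension $M\to S^4$ of the element $\alpha_1\in\pi_{2p+1}(S^4)$ of order $p$, and let $T$ be its mapping cone. The generator $v\in H^4(T;\bZ)$ has $\beta P^1v\neq0$. A multiple, prime to $p$, of the map $h\circ v\colon T\to K_{(p)}$ lifts to a map $f\colon T\to K$, and then $f^*(\beta P^1p_1)\neq0$.

Let $E'=\tau_{\geq1}N_{(p)}$, pulled back to $T$. Then $(E')^1(S^4)=0$, by \eqref{eq:piN}. The local system is trivial over the cone on $M$, so $(E')^1(T,S^4)$ is the group of stable maps from $M$ to $E'$. As $p$ is odd, this group is annihilated by $p$. Hence so is $(E')^1(T)$. Writing $x=py$, where $y$ is fixed by $G$ because $G$ is connected, we get $f^*\zeta(x)=p\cdot f^*\zeta(y)=0$. The class $\beta P^1p_1$ vanishes on $\BSO(2n+1)$, so Lemma \ref{lem:detect} gives $\delta_{2p+3}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
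Let $W=\partial V$, where $V$ has handles of index at most $n$. The inclusion $W\to V$ is $n$-connected, so the Moore--Postnikov factorisation for $V$ restricts to one for $W$. Hence $x=0$.

The space $\oB$ is $4$-connected, so $p_1\in H^4(\oB\hq G;\bF_p)$ is pulled back from a unique class $\iota\in H^4(BG;\bF_p)$. The class $\beta P^1\iota$ vanishes on $\oB\hq G$. Since $2p+2<5p$, by Lemma \ref{lem:detect} and Corollary~\ref{cor:betti} it suffices to show that it is non-zero on $BG$.

Put $P=\tau_{\leq n}\oB$, and let $b\colon P\to K$ be induced by $\otheta$. Then $\oB$ is the homotopy pullback of $\BSO(2n+1)\to K$ along $b$. Let $U$ be the homotopy pullback of the same map along
$$K\times P\lra K,\qquad(k,y)\longmapsto k+b(y).$$
The projection $U\to K$ is a family of spaces over $\BSO(2n+1)$, with fibre $\oB$ over the base point. It is therefore classified by a map $K\to B\hAut(\otheta)$, which lifts to a map $f\colon K\to BG$ since $K$ is simply connected. As $P$ is $4$-connected, the class $p_1$ on $U$ is pulled back from $p_1\in H^4(K;\bF_p)$ along this projection. Thus $f^*\iota=p_1$, and $f^*(\beta P^1\iota)=\beta P^1p_1\neq0$.
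\end{proof}

\section{Proof of Theorem \ref{thm:spheres}(ii)}

We keep the notation of Section \ref{sec:examples}, and take $W=S^{2n}$, so that $BG\simeq K$ and $x=0$. Let $E=\tau_{\geq1}MT\theta$, and let $\zeta\in E^1(K)$ be the class associated with $(2,0)\in\pi_0MT\theta$. Then $X_{2k}\to K$ is the torsor classified by $k\zeta$. We must show that the total space, without its map to $K$, remembers $v_p(k)$.

Write $M^d=S^d\cup_pe^{d+1}$. By a \emph{test complex} we mean a pointed complex $T$ with a finite filtration $*=T_0\subset T_1\subset\dots\subset T_a=T$, in which each $T_i$ is the mapping cone of a map $M^{d}\to T_{i-1}$ for some $d\geq2$. Such a $T$ is simply connected, and its reduced homology is a finite $p$-group. Pull back $E$ along a map $f\colon T\to K$. As in the previous section, $E^1(T_i,T_{i-1})$ is a group of stable maps from $M^d$, so it is finite and annihilated by $p$. Since $E^1(*)=0$, it follows that $E^1(T)$ is a finite $p$-group, and that the order of $f^*\zeta|_{T_i}$ is either $1$ or $p$ times the order of $f^*\zeta|_{T_{i-1}}$.

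\begin{lemma}\label{lem:order}
For every $r\geq0$ there is a test complex $T$ and a map $f\colon T\to K$ such that $f^*\zeta$ has order exactly $p^{r+1}$.
\end{lemma}

\begin{proof}
By the preceding observation it suffices to find $T$ and $f$ with $p^rf^*\zeta\neq0$, as we may then pass to some $T_i$.

Let $y=P^1\iota_s\in H^t(K(\Zp,s);\bF_p)$. Iterating the Pontryagin $p$th power operation \cite{Thomas} gives a class $\mathfrak{P}^r(y)$ with $\bZ/p^{r+1}$-coefficients which reduces to $y^{p^r}$ modulo $p$. This operation is natural, and takes the reduction of a $\Zp$-class $u$ to the reduction of $u^{p^r}$. Let
$$w\in H^{p^rt+1}(K(\Zp,s);\Zp)$$
be the integral Bockstein of $\mathfrak{P}^r(y)$. Then $p^rw=\tilde\beta(y^{p^r})$. As $s\geq4$, the classes $y$ and $\beta y$ are a polynomial and an exterior generator in Cartan's description of $H^*(K(\Zp,s);\bF_p)$. So $y^{p^r}$ supports a non-zero differential $\beta_{r+1}(y^{p^r})=y^{p^r-1}\beta y$ in the Bockstein spectral sequence; see \cite[Section 5]{Browder}. Hence $p^rw\neq0$.

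We next show that $p^rw$ is non-zero on some test complex. The Bockstein map $K'=K(\bZ/p^\infty,s-1)\to K(\Zp,s)$ is an isomorphism on cohomology with $\bZ/p^b$-coefficients for all $b$, and $p^rw$ is non-zero modulo $p^b$ for large $b$. The space $K'$ is $2$-connected with $p$-power torsion reduced homology, and it is weakly equivalent to a filtered union of test complexes. Indeed, suppose that $T'\to K'$ is a map from such a union. The first non-vanishing group $\pi_{d+1}(K',T')\cong H_{d+1}(K',T')$ is $p$-power torsion. An element of order $p$ in it gives a map from $M^d$ to the homotopy fibre of $T'\to K'$, and attaching the corresponding cone to $T'$ kills this element. Starting from a point and repeating this, infinitely often in each degree if necessary, gives the required union. Cohomology with $\bZ/p^b$-coefficients is dual to homology with these coefficients, so there is a test complex $T$ and a map $T\to K(\Zp,s)$ with $p^rw|_T\neq0$.

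Compose this map with $h$. As $T$ is a test complex, the composite lifts to a map $f\colon T\to K$. Let $\pi\colon U\to T$ be the pullback of $\BSO(2n+1)\to K$ along $f$. By \eqref{eq:kinv} we have $\pi^*\tilde\beta y=0$. So $\pi^*y$ is the reduction of a $\Zp$-class, and therefore $\pi^*w=0$.

Suppose that $p^rf^*\zeta=0$. Then $f$ lifts to $X_{2p^r}$. Applying $e$ gives a section of the fibrewise suspension spectrum of $U\to T$, of degree $2p^r$ in each fibre. This section induces a transfer $H^*(U;\Zp)\to H^*(T;\Zp)$ whose composite with $\pi^*$ is multiplication by $2p^r$. Hence $2p^rw|_T=0$, a contradiction.
\end{proof}

If a space $S$ has finitely many components, and each has finitely many non-trivial homotopy groups, all of them finite, then its \emph{homotopy cardinality} is
$$|S|=\sum_{[s]\in\pi_0S}\ \prod_{i\geq1}|\pi_i(S,s)|^{(-1)^i}.$$
The long exact sequence of homotopy groups shows that for a fibration $S\to S'$ of such spaces, $|S|$ is the sum over the components of $S'$ of the cardinality of the component times that of the fibre over it.

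\begin{proof}[Proof of Theorem \ref{thm:spheres}(ii)]
Choose $T$ as in Lemma \ref{lem:order}, and let $l=\max(n,\dim T)$. We show that $m=l+3$ has the required property. Put
$$\nu(k)=\bigl|\map_*(T,\tau_{\leq l}X_{2k})\bigr|.$$
This is defined, because $X_{2k}$ has finitely generated homotopy groups and $T$ is simply connected with finite reduced homology.

Since $K$ is $l$-truncated, $\tau_{\leq l}X_{2k}\to K$ is a torsor for $\tau_{\leq l}E$. The fibre of
$$\map_*(T,\tau_{\leq l}X_{2k})\lra\map_*(T,K)$$
over a map $f$ is the space of pointed lifts of $f$. The groups $E^1(T)$ and $(\tau_{\leq l}E)^1(T,*)$ are isomorphic, because $\dim T\leq l$ and $E$ is connected. So this fibre is empty unless $k\cdot f^*\zeta=0$. When it is non-empty, it is equivalent to the space $\Gamma_f$ of pointed sections of $f^*\Omega^\infty\tau_{\leq l}E$, which does not depend on $k$. Therefore
$$\nu(k)=\sum_{\substack{f\in[T,K]_*\\ k\cdot f^*\zeta=0}}\bigl|\map_*(T,K)_f\bigr|\cdot|\Gamma_f|.$$
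This is a finite sum of positive numbers, and $k$ only affects which terms are present. Each $f^*\zeta$ has $p$-power order, so increasing $v_p(k)$ can only add terms. If $r=v_p(k)<v_p(k')$, then the map of Lemma \ref{lem:order} contributes to $\nu(k')$ but not to $\nu(k)$. Hence
\begin{equation}\label{eq:count}
\nu(k)<\nu(k').
\end{equation}

The space $X_{2k}$ fibres over a simply connected base with fibre a connected infinite loop space, so it is nilpotent, and it has finite type. The homotopy groups of its Bousfield--Kan $\bF_p$-completion in degrees $i\geq2$ are thus $\pi_i(X_{2k})\otimes\bZ_p$. It follows that $\nu(k)$ is unchanged if $X_{2k}$ is replaced by its completion. By \cite[Lemma I.6.2]{BK}, a map which is an isomorphism on $\bF_p$-homology in degrees at most $l+3$ induces an equivalence on the $l$-truncations of the completions.

Now let $2k=\chi(W_g)$ and $2k'=\chi(W_{g'})$. By (c), a zig-zag as in the statement would extend to such a zig-zag between $X_{2k}$ and $X_{2k'}$. This would give $\nu(k)=\nu(k')$, contradicting \eqref{eq:count}.
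\end{proof}

\begin{thebibliography}{GRW20}

\bibitem[Ada69]{Adams}
J.~F. Adams, \emph{Lectures on generalised cohomology}, Category theory, homology theory and their applications III, Lecture Notes in Math. 99, Springer, 1969, 1--138.

\bibitem[BD01]{BD}
J.~Baez and J.~Dolan, \emph{From finite sets to Feynman diagrams}, Mathematics unlimited -- 2001 and beyond, Springer, 2001, 29--50.

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BKK24]{BKK}
M.~Bustamante, M.~Krannich and A.~Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, Math. Ann. \textbf{388} (2024).

\bibitem[BM14]{BM}
M.~Bendersky and J.~Miller, \emph{Localization and homological stability of configuration spaces}, Q. J. Math. \textbf{65} (2014), 807--815.

\bibitem[Bro61]{Browder}
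W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.

\bibitem[CP15]{CP}
F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015), 753--805.

\bibitem[GRW17]{GRW2}
S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. (2) \textbf{186} (2017), 127--204.

\bibitem[GRW18]{GRW1}
S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

\bibitem[GRW20]{GRWops}
S.~Galatius and O.~Randal-Williams, \emph{Operations on stable moduli spaces}, Res. Math. Sci. \textbf{7} (2020).

\bibitem[Har85]{Harer}
J.~L. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. (2) \textbf{121} (1985), 215--249.

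\bibitem[KM16]{KM}
A.~Kupers and J.~Miller, \emph{Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5457--5468.

\bibitem[Kra21]{Krannich}
M.~Krannich, \emph{On characteristic classes of exotic manifold bundles}, Math. Ann. \textbf{379} (2021), 1--21.

\bibitem[Lov67]{Lovasz}
L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem[May72]{May}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Tho57]{Thomas}
E.~Thomas, \emph{The generalized Pontrjagin cohomology operations and rings with divided powers}, Mem. Amer. Math. Soc. \textbf{27} (1957).

\end{thebibliography}

\end{document}
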